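\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ord}{\mathrm{ord}}

\title{On the Lefschetz properties of Ap\'ery algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ap\'ery set of a numerical semigroup with $d$ generators is a basis of a graded Artinian algebra of codimension $d-1$.
Guerrieri, and then Mir\'o-Roig and Tran, studied whether this algebra has the weak Lefschetz property when it is Gorenstein.
We settle the problem in characteristic zero: the strong Lefschetz property holds if $d\leq 4$, and the weak one can fail for every $d\geq 5$.
More generally, we prove the strong Lefschetz property for all graded Artinian Gorenstein algebras of codimension three which admit a second grading.
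\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field of characteristic zero and let $A=A_0\oplus\cdots\oplus A_D$ be a standard graded Artinian Gorenstein $\Bbbk$-algebra of socle degree $D$.
The algebra has the weak Lefschetz property (WLP) if, for some linear form $\ell$, all the maps $\ell\colon A_i\to A_{i+1}$ have maximal rank.
It has the strong Lefschetz property (SLP) if, for some $\ell$,
\begin{equation}\label{SLP}
\ell^{D-2i}\colon A_i\longrightarrow A_{D-i}\quad\text{is bijective for all } i\leq D/2.
\end{equation}
The SLP implies the WLP.
Both hold in codimension two and both can fail in codimension four (cf. \cite{HMNW}, \cite{Ikeda}), so much of the research on the subject has concerned codimension three (cf. \cite{ADF}, \cite{BMMNZ}, \cite{HMNW}).

Numerical semigroups are a natural source of such algebras.
Let $\Sw$ be minimally generated by the coprime integers $a_1<\cdots<a_d$ and set $\mathcal{R}=\Bbbk[[t^{a_1},\ldots,t^{a_d}]]$.
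The Ap\'ery algebra $A(\Sw)$ is the associated graded ring of the local ring $\mathcal{R}/(t^{a_1})$.
It has codimension $d-1$, and Bryant proved that it is Gorenstein exactly when $\Sw$ is symmetric and $M$-pure (cf. \cite{Bryant}).
Guerrieri's work \cite{Guerrieri} raised the problem of whether the Gorenstein Ap\'ery algebras have the WLP.
For $d=4$ he showed that they are either complete intersections, which have the WLP by \cite{HMNW}, or quotients of $\Bbbk[x,y,z]$ by ideals of the form
\begin{equation}\label{Family}
\big(x^a,\ y^b-x^{b-\gamma}z^{\gamma},\ z^c,\ x^{a-b+\gamma}y^{b-\beta},\ y^{b-\beta}z^{c-\gamma}\big).
\end{equation}
Mir\'o-Roig and Tran \cite{MT} proved the WLP for (\ref{Family}) in several ranges of the parameters, for instance when one of $a,b,c$ is at most five, and left the general case open.
We give the answer for every number of generators:

\begin{theorem}\label{Main Theorem}
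If $d\leq 4$ and $A(\Sw)$ is Gorenstein then $A(\Sw)$ has the SLP.
For every $d\geq5$ there are infinitely many numerical semigroups $\Sw$ with $d$ minimal generators such that $A(\Sw)$ is Gorenstein and does not have the WLP.
\end{theorem}

The first assertion does not depend on the description (\ref{Family}).
It only uses the fact that the semigroup gives $A(\Sw)$ a second grading:

\begin{theorem}\label{Bigraded Theorem}
Let $A=\Bbbk[x,y,z]/I$ be a standard graded Artinian Gorenstein algebra.
Suppose that $I$ is also homogeneous with respect to some integer weights on $x,y,z$, not all equal.
Then $A$ has the SLP.
\end{theorem}

\noindent
In terms of the Macaulay dual generator, the hypothesis says that the exponents of its monomials lie on a line; the number of terms and their coefficients are arbitrary.
The case of two terms is due to Altafi, Dinu, Faridi, Masuti, Mir\'o-Roig, Seceleanu and Villamizar (cf. \cite{ADF}).

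Our method is to partition a monomial basis of $A$ into boxes and to show that Gorenstein duality forces all the boxes to be centered at the degree $D/2$.
Section 1 collects the facts we need and Section 2 contains the proofs.
In Section 3 we draw a consequence for the Ap\'ery poset and ask two questions.

\section{Preliminaries}

Let $\ap(\Sw)$ be the set of those $\omega\in\Sw$ with $\omega-a_1\notin\Sw$; it has $a_1$ elements.
We denote by $\ord(\omega)$ the largest number of summands in an expression of $\omega$ as a sum of generators.
The monomials $t^\omega$ with $\omega\in\ap(\Sw)$ form a basis of $\mathcal{R}/(t^{a_1})$, and those with $\ord(\omega)\geq i$ span the $i$-th power of its maximal ideal.
Hence $A(\Sw)$ has a basis $\{[\omega]\colon\omega\in\ap(\Sw)\}$, where $[\omega]$ has degree $\ord(\omega)$ and each product $[\omega][\omega']$ is either $[\omega+\omega']$ or zero.
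In particular, giving $[\omega]$ the weight $\omega$ defines a second grading on $A(\Sw)$.

If $A=P/I$ is a graded Artinian Gorenstein quotient of a polynomial ring $P$ and $\varphi\colon P\to A_D\cong\Bbbk$ is the projection onto the socle, then
\begin{equation}\label{Duality}
I=\big\{f\in P\ \colon\ \varphi(fg)=0\text{ for all }g\in P\big\}.
\end{equation}
Thus the pairings $A_i\times A_{D-i}\to A_D$ are perfect, and for every linear form $\ell$ the map $\ell\colon A_i\to A_{i+1}$ is the transpose of $\ell\colon A_{D-i-1}\to A_{D-i}$.

We use two known results on the SLP.

\begin{lemma}[\cite{StanleyWeyl}, \cite{Watanabe}]\label{Lemma Box}
For all $e_1,\ldots,e_n\in\mathbb{N}$ the algebra
$$
\Bbbk[x_1,\ldots,x_n]/(x_1^{e_1+1},\ldots,x_n^{e_n+1})
$$
satisfies (\ref{SLP}) with $D=e_1+\cdots+e_n$ and $\ell=x_1+\cdots+x_n$.
\end{lemma}

\begin{lemma}[\cite{Wiebe}]\label{Lemma Initial}
Let $I\subseteq P$ be a homogeneous ideal with $P/I$ Artinian, and fix a monomial order.
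If $P/\ini(I)$ satisfies (\ref{SLP}) for some linear form, then so does $P/I$.
\end{lemma}

\noindent
Indeed, $P/\ini(I)$ is the special fiber of a graded algebra which is free over $\Bbbk[\tau]$, and whose fibers at $\tau\in\Bbbk\setminus\{0\}$ are obtained from $P/I$ by rescaling the variables.
The determinants of the maps in (\ref{SLP}) are polynomials in $\tau$ which do not vanish at $0$, so they are all nonzero at some $\tau\neq0$.

\section{Proof of the main theorems}

We begin with the positive results, which rest on a lemma in two variables.
Let $T=\Bbbk[y,q]$ be graded by $\deg y=1$ and $\deg q=h\geq1$.
Fix a nonzero linear map $\psi\colon T\to\Bbbk$ which vanishes outside a single degree $N$, and set
$$
J=\big\{f\in T\ \colon\ \psi(fg)=0\text{ for all }g\in T\big\},\qquad J_k=(J:q^k).
$$
These ideals are homogeneous and contain all forms of degree greater than $N$.
We use the lexicographic order with $y>q$ and define
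$$
\lambda(i)=\min\big\{k\in\mathbb{N}\ \colon\ y^iq^k\in\ini(J)\big\}.
$$
The function $\lambda$ is non-increasing and vanishes for $i>N$.
A form in $T$ is divisible by $q^k$ as soon as its initial term is, hence $\ini(J_k)=(\ini(J):q^k)$, that is,
\begin{equation}\label{Colon}
y^iq^j\in\ini(J_k)\quad\Longleftrightarrow\quad j+k\geq\lambda(i).
\end{equation}
The space $U$ in the next proof is a central simple module in the sense of Harima and Watanabe, and its self-duality is their idea (cf. \cite{HW}); here we apply it to an element $q$ of arbitrary degree.

\begin{lemma}\label{Lemma Center}
Let $l>0$ be a value of $\lambda$ and write $\{i\colon\lambda(i)=l\}=\{s,s+1,\ldots,s'\}$.
Then $s+s'+h(l-1)=N$.
\end{lemma}

\begin{proof}
A form which is not divisible by $q$ has a power of $y$ as its initial monomial.
It follows from (\ref{Colon}) that $J_k+(q)=(y^i,q)$, where $i$ is the least integer with $\lambda(i)\leq k$.
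In particular $J_l+(q)=(y^s,q)$ and $J_{l-1}+(q)=(y^{s'+1},q)$, so the graded vector space
$$
U=\frac{J_l}{J_l\cap\big(J_{l-1}+(q)\big)}\cong\frac{J_l+(q)}{J_{l-1}+(q)}
$$
is nonzero exactly in the degrees $s,\ldots,s'$.

Consider the symmetric bilinear form $\langle f,g\rangle=\psi(q^{l-1}fg)$ on $J_l$; we compute its radical.
The form $\psi(fg)$ is non-degenerate on the finite-dimensional space $T/J$, and the orthogonal complement of $q^l(T/J)$ is $J_l/J$.
Therefore the orthogonal complement of $J_l/J$ is $q^l(T/J)$.
We deduce that $f\in J_l$ satisfies $\langle f,J_l\rangle=0$ if and only if $q^{l-1}f\in J+(q^l)$, that is, if and only if $f\in J_{l-1}+(q)$.

Thus $\langle\cdot,\cdot\rangle$ induces a non-degenerate form on $U$.
It pairs the degree $i$ with the degree $N-h(l-1)-i$, so this reflection preserves the set $\{s,\ldots,s'\}$ and exchanges its endpoints.
\end{proof}

Next we replace $q$ by a monomial.
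Let $P=\Bbbk[x_1,\ldots,x_n,y]$ and let $q=x^\alpha$ be a monomial of degree $h\geq1$ in $x_1,\ldots,x_n$, so that $T=\Bbbk[y,q]$ is a graded subring of $P$.
We grade $P$ by the group
$$
\Gamma=\mathbb{Z}^{n+1}/\mathbb{Z}(\alpha,-h),
$$
the degree of a monomial being the class of its exponent.
This refines the standard grading.
Let $\mathcal{M}$ be the set of monomials in $x_1,\ldots,x_n$ which are not divisible by $q$.
Every monomial of $P$ is uniquely of the form $\mu y^iq^j$ with $\mu\in\mathcal{M}$.
Hence $P=\bigoplus_{\mu\in\mathcal{M}}\mu T$, and the nonzero $\Gamma$-homogeneous components of $P$ are the spaces $\mu T_i$.

Let $I\subseteq P$ be a $\Gamma$-homogeneous ideal such that $A=P/I$ is Artinian and Gorenstein.
The socle of $A$ is one-dimensional and $\Gamma$-homogeneous, so the map $\varphi$ in (\ref{Duality}) vanishes on all components except one, say $\mu_0T_N$.
Thus
\begin{equation}\label{Socle}
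D=\deg\mu_0+N.
\end{equation}
Define $\psi(f)=\varphi(\mu_0f)$ for $f\in T$, and let $J_k$ and $\lambda$ be associated with $\psi$ as above.
On $P$ we use a lexicographic order in which $y$ is the largest variable.

\begin{lemma}\label{Lemma Basis}
Let $\nu$ be a monomial in $x_1,\ldots,x_n$.
Then $\nu y^i\notin\ini(I)$ if and only if $\lambda(i)>0$ and $\nu$ divides $\mu_0q^{\lambda(i)-1}$.
\end{lemma}

\begin{proof}
Write $\nu=\mu q^j$ with $\mu\in\mathcal{M}$.
Let $f,g\in T$ and let $\nu'$ be a monomial in $x_1,\ldots,x_n$.
Then $\varphi(\mu f\cdot\nu'g)=0$ unless $\mu\nu'=\mu_0q^k$ for some $k\in\mathbb{N}$, and in that case $\varphi(\mu f\cdot\nu'g)=\psi(q^kfg)$.

If $\mu$ divides none of the monomials $\mu_0q^k$, then $\mu\in I$ by (\ref{Duality}) and both conditions in the statement are false.
Otherwise let $\delta$ be the least $k$ such that $\mu$ divides $\mu_0q^k$.
As $\nu'$ varies, the values of $k$ which occur are precisely those with $k\geq\delta$, and (\ref{Duality}) gives
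$$
I\cap\mu T=\mu J_\delta.
$$
The ideal $I$ is the direct sum of its intersections with the components of $P$, and on each component of $\mu T$ the monomial order is the one induced by $T$.
By (\ref{Colon}) we obtain that $\nu y^i\notin\ini(I)$ if and only if $j+\delta\leq\lambda(i)-1$.

This inequality implies that $\lambda(i)>0$ and that $\mu q^j$ divides $\mu_0q^{\lambda(i)-1}$.
Conversely, assume these two conditions.
Since $q$ does not divide $\mu_0$ we have $j\leq\lambda(i)-1$.
Then $\mu$ divides $\mu_0q^{\lambda(i)-1-j}$, whence $\delta\leq\lambda(i)-1-j$.
\end{proof}

The two lemmas give the SLP in any number of variables.

\begin{proposition}\label{Proposition SLP}
If $I\subseteq P$ is $\Gamma$-homogeneous and $P/I$ is Artinian and Gorenstein, then $P/I$ has the SLP.
\end{proposition}

\begin{proof}
Let $B=P/\ini(I)$ and $\ell=x_1+\cdots+x_n+y$.
The set $\{i\colon\lambda(i)>0\}$ is partitioned into the maximal intervals $\{s,\ldots,s'\}$ on which $\lambda$ is constant.
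Accordingly, $B$ has a finite filtration by homogeneous ideals with successive quotients $E=y^sB/y^{s'+1}B$.

Fix one of these intervals, let $l$ be the value of $\lambda$ on it and write $\mu_0q^{l-1}=x_1^{e_1}\cdots x_n^{e_n}$.
By Lemma \ref{Lemma Basis} the $P$-module $E$ is generated by the class of $y^s$ and is isomorphic to
$$
P/\big(x_1^{e_1+1},\ldots,x_n^{e_n+1},y^{s'-s+1}\big)
$$
with all degrees raised by $s$.
The sum of the lowest and the highest degree of $E$ is
$$
s+\big(s'+\deg\mu_0+h(l-1)\big)=\deg\mu_0+N=D
$$
by Lemma \ref{Lemma Center} and (\ref{Socle}).
Hence Lemma \ref{Lemma Box} shows that $\ell^{D-2i}\colon E_i\to E_{D-i}$ is bijective for $s\leq i\leq D/2$, while for $i<s$ both spaces are zero.

The map $\ell^{D-2i}\colon B_i\to B_{D-i}$ preserves the filtration and is bijective on each quotient, so it is bijective.
We conclude by Lemma \ref{Lemma Initial}.
\end{proof}

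\begin{proof}[Proof of Theorem \ref{Bigraded Theorem}]
Up to renaming the variables, the weights satisfy $w_x\leq w_y\leq w_z$ and $w_x<w_z$.
Let $g=\gcd(w_z-w_y,\,w_y-w_x)$ and
$$
\alpha_1=\frac{w_z-w_y}{g},\qquad\alpha_2=\frac{w_y-w_x}{g},\qquad h=\alpha_1+\alpha_2.
$$
The Laurent monomials of degree zero and weight zero form an infinite cyclic group.
It contains $x^{\alpha_1}z^{\alpha_2}y^{-h}$, and this is a generator because $\alpha_1,\alpha_2$ are coprime.
Therefore the bigrading by degree and weight is the $\Gamma$-grading associated with $q=x^{\alpha_1}z^{\alpha_2}$, and Proposition \ref{Proposition SLP} applies.
\end{proof}

We turn to the negative result.
Fix an integer $p\geq2$ and set
$$
r=p+1,\qquad m=r(3p+1),\qquad a=m+p,\qquad b=m+2p+1,
$$
$$
c=m+b+2pa,\qquad c'=c+2pr.
$$
Let $\Sw_p$ be the semigroup generated by $2m<2a<2b<c<c'$.
These integers are coprime, as $c$ is odd and $\gcd(m,a,b)$ divides $\gcd(p,2p+1)=1$.
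The semigroup $\Sw_p$ is a numerical duplication in the sense of D'Anna and Strazzanti (cf. \cite{DS}), and its Ap\'ery algebra is an idealization.
The use of idealizations to produce Gorenstein algebras without the WLP goes back to Stanley \cite{StanleyHilbert}, and the obstruction below is the one behind the examples in \cite{Gondim}, \cite{Ikeda}.
The point here is to realize it in an Ap\'ery set with five generators.

\begin{lemma}\label{Lemma Example}
The semigroup $\Sw_p$ has five minimal generators, and both $\mathcal{R}/(t^{2m})$ and $A(\Sw_p)$ are isomorphic to
$$
G=\frac{\Bbbk[u,v,x,y]}{\big(u^{r+p},\ v^{r+p},\ u^rv^r,\ xv^p-yu^p,\ xu^r,\ yv^r,\ x^2,\ xy,\ y^2\big)}.
$$
This algebra is Gorenstein of socle degree $3p+1$.
\end{lemma}

\begin{proof}
The definitions give the identities
\begin{align*}
(r+p)a&=pb+rm, & c+2pb&=c'+2pa,\\
(r+p)b&=pa+(r+1)m, & c+2ra&=c'+2rm,\\
ra+rb&=(2r+1)m, & c'+2rb&=c+2(r+1)m,
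\end{align*}
and, since $b-a=r$,
\begin{align*}
2c&=2m+2b+4pa,\\
c+c'&=2m+2b+2pa+2pb,\\
2c'&=2m+2b+4pb.
\end{align*}
They show that sending $u,v,x,y$ to $t^{2a},t^{2b},t^c,t^{c'}$ defines a surjection $G\to\mathcal{R}/(t^{2m})$.
The algebra $G$ is spanned by the following monomials:
\begin{align*}
&u^iv^j &&\text{with } i,j<r+p \text{ and } \min(i,j)<r,\\
&xu^iv^j &&\text{with } i<r \text{ and } j<r+p,\\
&yu^iv^j &&\text{with } i<p \text{ and } j<r.
\end{align*}
Their number is $\big((r+p)^2-p^2\big)+r(r+p)+pr=2m$, which is the dimension of $\mathcal{R}/(t^{2m})$.
Thus the surjection is an isomorphism and these monomials form a basis.
The ideal defining $G$ is homogeneous, so $G$ is its own associated graded ring and $A(\Sw_p)\cong G$.
This ideal contains no linear forms, hence the five generators are minimal.

The basis monomials map to distinct powers of $t$, so the socle of $G$ is spanned by some of them.
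On the other hand, each of them divides one of the two sides of the equality
$$
xu^{r-1}v^{r+p-1}=yu^{r+p-1}v^{r-1},
$$
and this element is nonzero in $G$.
Therefore it spans the socle, and its degree is $2r+p-1=3p+1$.
\end{proof}

\begin{lemma}\label{Lemma More Generators}
For every $d\geq5$ and $p\geq2$ there is a numerical semigroup with $d$ minimal generators whose Ap\'ery algebra is
$$
G[z_1,\ldots,z_{d-5}]/(z_1^2,\ldots,z_{d-5}^2).
$$
\end{lemma}

\begin{proof}
Given a numerical semigroup $\Sw$ generated by $a_1<\cdots<a_d$, choose an odd integer $g>2a_1$ in $a_1+\Sw$.
Let $\Sw'$ be generated by $2a_1,\ldots,2a_d,g$ and let $\mathcal{R}'$ be its ring.
Since $2g-2a_1\in\Sw'$, the substitutions $t\mapsto t^2$ and $z\mapsto t^g$ define a surjection
$$
\big(\mathcal{R}/(t^{a_1})\big)[z]/(z^2)\longrightarrow\mathcal{R}'/(t^{2a_1}).
$$
Both sides have dimension $2a_1$, so this is an isomorphism; in particular $\Sw'$ has one more minimal generator than $\Sw$.
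Starting from $\Sw_p$ and repeating this step $d-5$ times we obtain the stated ring, which is its own associated graded ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main Theorem}]
Suppose that $A(\Sw)$ is Gorenstein and $d=4$.
As we saw in Section 1, $A(\Sw)=\Bbbk[x,y,z]/I$ where $I$ is homogeneous for the standard grading and for the distinct weights $a_2,a_3,a_4$.
Thus Theorem \ref{Bigraded Theorem} gives the SLP.
For $d\leq3$ the same argument applies after adding variables which belong to $I$, with arbitrary new weights.

Now let $d\geq5$ and $p\geq d-3$, and let $A$ be the algebra in Lemma \ref{Lemma More Generators}.
It is a tensor product of Gorenstein algebras, so it is Gorenstein, and its socle degree is $D=3p+d-4$.
Setting $x,y,z_1,\ldots,z_{d-5}$ equal to zero we get the quotient
$$
C=\Bbbk[u,v]/\big(u^{2p+1},\,v^{2p+1},\,u^{p+1}v^{p+1}\big),
$$
which satisfies $\dim C_i=i+1$ for $0\leq i\leq2p$.

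Let $\ell\in A_1$ be arbitrary.
For $0\leq i\leq2p-1$ the map $\ell\colon C_i\to C_{i+1}$ cannot be surjective, hence neither is $\ell\colon A_i\to A_{i+1}$.
Passing to transposes, $\ell\colon A_i\to A_{i+1}$ is not injective for $D-2p\leq i\leq D-1$.
It follows that this map does not have maximal rank whenever
\begin{equation}\label{Range}
p+d-4\leq i\leq2p-1.
\end{equation}
This range is non-empty because $p\geq d-3$, so $A$ does not have the WLP.
Different values of $p$ give different socle degrees, hence different semigroups.
\end{proof}

\section{Two open questions}

Theorem \ref{Main Theorem} has a counterpart for the poset $\ap(\Sw)$, where $\omega\preceq\omega'$ means $\omega'-\omega\in\Sw$.
If $d\leq4$ and $A(\Sw)$ is Gorenstein, the monomials outside $\ini(I)$ correspond bijectively to $\ap(\Sw)$, with degrees corresponding to orders.
The proof of Proposition \ref{Proposition SLP} partitions them into products of chains centered at $D/2$.
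A product of chains is a disjoint union of symmetric chains (cf. \cite{BTK}), hence so is $\ap(\Sw)$.
In particular no antichain is larger than $\max_i\dim A(\Sw)_i$.

This also fails with five generators.
Our first example is
$$
\Sw_2=\langle42,46,52,139,151\rangle,
$$
whose Ap\'ery algebra has Hilbert function $(1,4,7,9,9,7,4,1)$.
The five even elements of order $4$ and the five odd elements of order $3$ in $\ap(\Sw_2)$ form an antichain of size $10$, because a sum of two odd elements of $\Sw_2$ is never in the Ap\'ery set.
For large $p$ the range (\ref{Range}) contains about a third of all degrees, and we do not know whether this is the worst case.

\begin{question}
Is there a constant $K$ such that, for every Gorenstein Ap\'ery algebra with $d=5$, multiplication by a general linear form has maximal rank in all but at most $D/3+K$ degrees?
\end{question}

Our second question concerns Theorem \ref{Bigraded Theorem}.
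Let $\Bbbk$ be algebraically closed and let $A$ be a graded Artinian Gorenstein algebra of codimension three.
Its graded automorphisms, taken up to scalars, form an algebraic subgroup of $\mathrm{PGL}_3(\Bbbk)$.
If this group is infinite then it contains a copy of the multiplicative group or of the additive group.
In the former case a linear change of coordinates diagonalizes the action, and $A$ has the SLP by Theorem \ref{Bigraded Theorem}.
Our argument does not cover the latter case.

\begin{question}
Let $A$ be a graded Artinian Gorenstein algebra of codimension three with infinitely many graded automorphisms up to scalars.
Does $A$ have the SLP?
\end{question}

\end{document}
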